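\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\vac}{\boldsymbol\emptyset}
\newcommand{\A}{\mathsf A}
\newcommand{\R}{\mathsf R}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\fini}{\hfill$\diamond$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Truncated Scopes maps and the\\
Dipper--James--Murphy conjecture in higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

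\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Dipper, James and Murphy, in the form given to it by
Graham and Lehrer: for Ariki--Koike algebras of any level, the multi-partitions
that label the simple modules are exactly the restricted ones.
\end{abstract}

\section{Introduction}

The Ariki--Koike algebra $H_n$ of level $l$ has a Specht module $S^\lambda$ for
each $l$-multi-partition $\lambda$ of $n$. This module has a canonical quotient
$D^\lambda$, which is simple or zero, and every simple module arises in this way
\cite{GL,DJMa}. One calls $\lambda$ \emph{restricted} if some standard
$\lambda$-tableau has a residue sequence that is shared by no standard tableau of
strictly less dominant shape. If $\lambda$ is restricted, then $D^\lambda\neq0$.
The converse was conjectured by Dipper, James and Murphy \cite{DJMu} for $l=2$,
and by Graham and Lehrer \cite[Section 5]{GL} for all $l$. Ariki \cite{A1} later
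showed that $D^\lambda\ne0$ if and only if $\lambda$ is \emph{Kleshchev}, that is,
connected to the empty multi-partition in the crystal of a Fock space of level
$l$. The conjecture therefore says that every Kleshchev multi-partition is
restricted.

For $l=1$ this follows from James's ladder tableaux, on which the algorithm of
\cite{LLT} is based. The case $l=2$ was settled by Ariki and Jacon \cite{AJ},
using the description of Kleshchev bipartitions in \cite{AKT}. For arbitrary $l$,
Hu \cite{H} treated the case of infinite quantum characteristic $e$, and the
multi-partitions whose components are all $e$-cores. To our knowledge, the
conjecture has remained open for $l\geq3$ and finite $e$.

Our main tool resembles an operation used by Yvonne \cite{Y}, following Scopes \cite{S} and
Leclerc and Miyachi \cite{LM}. If a multi-partition has no addable $i$-node, its
reflection in the crystal is obtained by removing all its removable $i$-nodes,
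and a divided power of $f_i$ takes the smaller standard basis vector to the
larger one. Yvonne composes these Scopes bijections in order to compare canonical
bases for different weights and different multi-charges. He shows in particular
that the bases stabilize for dominant multi-charges, which are those that govern
Kleshchev multi-partitions. (See \cite{CT} for recent work on the corresponding
equivalences of blocks.) We apply the same operation to an arbitrary
multi-partition, but only to the rows above its highest addable $i$-node. The
resulting \emph{truncated Scopes map} $\tau_i$ is not a power of a crystal
operator. We control the rows that it ignores by viewing them as a
multi-partition for another multi-charge.

Our results are the following three theorems.
\begin{enumerate}
\item Theorem \ref{thm_rows} compares crystals with different multi-charges.
Take the elements of a Demazure crystal whose top rows are prescribed, and delete
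those rows. We show that what remains is a union of Demazure crystals.
\item Theorem \ref{thm_tau} shows that the maps $\tau_i$ can replace Kashiwara's
operators in the construction of Demazure crystals. In particular, they preserve
the connected component of the empty multi-partition. Membership of this
component can thus be tested without any cancellation in signatures.
\item Theorem \ref{thm_DJM} is the conjecture, for all $l$ and all $e$. Its proof
also gives, for every Demazure module of every level, a basis of monomials that
is unitriangular with respect to the standard basis of the Fock space
(Corollary \ref{cor_basis}). This extends the level-one bases of
\cite{LLT,KLMW}.
\end{enumerate}

The sequences of nodes removed by $\tau_i$ already appear in \cite{AJ,H}, as does
the plan of deducing the conjecture from a triangularity statement such as
Proposition \ref{prop_triangular}. What was missing is that removing these nodes
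preserves the Kleshchev property in every level.

\medskip
\noindent\emph{Notation.} We fix integers $e\geq2$ and $l\geq1$, and put
$I=\Z/e\Z$. Let $W=\langle\sigma_i\mid i\in I\rangle$ be the Weyl group of
$\widehat{\mathfrak{sl}}_e$, and let $W_J$ be the parabolic subgroup attached to
$J\subset I$. The fundamental weights are $\Lambda_i$, with indices read modulo
$e$. We write $\Pi^l$ for the set of $l$-multi-partitions, $\emptyset$ for the
empty partition and $\vac$ for the empty multi-partition.

\section{Higher-level Fock spaces and Demazure crystals}

This section collects known material. We use the conventions of \cite{U,Y} for a
dominant multi-charge. They are conjugate to the conventions customary for
Ariki--Koike algebras, to which we return in Section \ref{sec_DJM}.

\subsection{Multi-partitions and signatures}

We identify $\lambda=(\lambda^{(1)},\ldots,\lambda^{(l)})\in\Pi^l$ with its set of
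nodes $(a,b,c)$, where $1\leq b\leq\lambda^{(c)}_a$. A \emph{row} is a pair
$x=(a,c)$ with $a\geq1$ and $1\leq c\leq l$. Its length in $\lambda$ is
$\lambda_x=\lambda^{(c)}_a$. The row $(a,c)$ is \emph{above} $(a',c')$ if $c<c'$,
or if $c=c'$ and $a<a'$. The \emph{first row} is $(1,1)$.

Write $\lambda>\mu$ if $\lambda_x>\mu_x$ for the highest row $x$ in which
$\lambda$ and $\mu$ differ. This is a total order. If $|\lambda|=|\mu|$, write
$\lambda\trianglerighteq\mu$ if, for every row $x$, the number of nodes in or
above $x$ is at least as large for $\lambda$ as for $\mu$. Then
$\lambda\vartriangleright\mu$ implies $\lambda>\mu$.

Let $\bs=(s_1,\ldots,s_l)\in\Z^l$ be a multi-charge. The \emph{residue} of
$(a,b,c)$ is the class of $s_c+b-a$ in $I$. Since $e\geq2$, we have:
\begin{equation}\label{eq_N}
\text{two nodes that share an edge have different residues.}
\end{equation}
The \emph{$i$-signature} $\sig_i(\lambda)$ is the word obtained by reading the
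addable $i$-nodes (letter $\A$) and the removable $i$-nodes (letter $\R$) of
$\lambda$ from the top down. By \eqref{eq_N}, each row contributes at most one
letter. Moreover, adding or removing an $i$-node switches its own letter and
changes nothing else in $\sig_i(\lambda)$.

\subsection{The crystal and the Fock space}\label{sec_fock}

Delete factors $\A\R$ from $\sig_i(\lambda)$ until a word
$\R^{\varepsilon}\A^{\varphi}$ is left, and put
$\varepsilon_i(\lambda)=\varepsilon$. The operator $\te_i$ removes the node of the
last surviving $\R$, and $\tf_i$ adds the node of the first surviving $\A$. They
give $0$ if there is no such letter. Let $\K(\bs)$ be the connected component of
$\vac$ in the resulting graph.

For $l=1$, the set $\K(s_1)$ consists of the $e$-regular partitions and is the
crystal $B(\Lambda_{s_1})$ \cite{MM}. The rule above is Kashiwara's tensor product
rule. Hence the set $\mathcal R(\bs)$ of multi-partitions with $e$-regular
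components is the crystal
$B(\Lambda_{s_1})\otimes\cdots\otimes B(\Lambda_{s_l})$. Its connected components
are highest weight crystals, and $\K(\bs)$ is the one of highest weight
$\Lambda_{s_1}+\cdots+\Lambda_{s_l}$.

\begin{example}\label{ex_sig}
Let $e=3$, $\bs=(0,0,0)$ and $\lambda=((5,2,1),(2,1),(1))$. Then
$\sig_1(\lambda)=\R\A\R\R\A\A$, the nodes being
$$(1,5,1),\quad(2,3,1),\quad(3,1,1),\quad(1,2,2),\quad(3,1,2),\quad(1,2,3).$$
The second and third letters cancel. Thus $\varepsilon_1(\lambda)=2$, and
$\te_1^2\lambda=((4,2,1),(1,1),(1))$. \fini
\end{example}

The following facts will only be needed for Corollary \ref{cor_basis}; see
\cite{A2,U,F}. The Fock space with basis $|\lambda\rangle$ $(\lambda\in\Pi^l)$ is
a $U_q(\widehat{\mathfrak{sl}}_e)$-module in which
\begin{equation}\label{eq_f}
f_i^{(k)}|\nu\rangle=\sum_\mu q^{N(\nu,\mu)}|\mu\rangle .
\end{equation}
Here $\mu$ is obtained from $\nu$ by adding $k$ addable $i$-nodes. The integer
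$N(\nu,\mu)$ is the sum, over the added nodes $\gamma$, of the number of addable
$i$-nodes of $\mu$ above $\gamma$ minus the number of removable $i$-nodes of $\nu$
above $\gamma$. The submodule generated by $|\vac\rangle$ is irreducible. Its bar
involution fixes $|\vac\rangle$ and commutes with the $f_i^{(k)}$. Its canonical
basis consists of bar-invariant vectors
$G(\lambda)\in|\lambda\rangle+\sum_\mu q\Z[q]\,|\mu\rangle$, for
$\lambda\in\K(\bs)$.

\subsection{Demazure crystals}

For $S\subset\Pi^l$, put
$$F_iS=\{\tf_i^{\,a}\lambda\mid\lambda\in S,\ a\geq0\}\setminus\{0\}.$$

\begin{thm}[\cite{K}, Section 3]\label{thm_K}
Let $u$ be the highest weight vertex of a highest weight crystal, and let
$w=\sigma_{i_1}\cdots\sigma_{i_r}$ be a reduced expression.
\begin{itemize}
\item[\rm(i)] The \emph{Demazure crystal}
$B_w(u)=F_{i_1}\cdots F_{i_r}\{u\}$ depends only on $w$ and $u$.
\item[\rm(ii)] Its intersection with an $i$-string is empty, or the head of the
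string, or the whole string.
\item[\rm(iii)] In the corresponding irreducible module, with highest weight
vector $v$, the \emph{Demazure module} $V_w$ spanned by all the vectors
$f_{i_1}^{(k_1)}\cdots f_{i_r}^{(k_r)}v$ has as a basis the canonical basis
vectors labelled by $B_w(u)$.
\end{itemize}
\end{thm}

\begin{thm}[\cite{LLM,J}]\label{thm_LLM}
Let $u$ and $u'$ be the highest weight vertices of highest weight crystals $B$
and $B'$, and let $w\in W$. Then $u\otimes B_w(u')$ is a disjoint union of
Demazure crystals of connected components of $B\otimes B'$.
\end{thm}

By a \emph{Demazure set} we mean a finite union, possibly empty, of Demazure
crystals of connected components of $\mathcal R(\bs)$.

\begin{cor}\label{cor_D}\leavevmode
\begin{itemize}
\item[\rm(i)] The operators $F_i$ preserve Demazure sets. On these sets they are
idempotent and satisfy the braid relations. Thus $F_w$ is defined for $w\in W$,
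and every product of operators $F_j$ with $j\in J$ is equal to $F_w$ for some
$w\in W_J$.
\item[\rm(ii)] If $S$ is a Demazure set, then $\te_iS\subset S\cup\{0\}$. If
$\lambda\in S$ and $\varepsilon_i(\lambda)>0$, then $S$ contains the whole
$i$-string through $\lambda$.
\item[\rm(iii)] If $Y$ is a Demazure set for $(s_2,\ldots,s_l)$, then
$\{\emptyset\}\times Y$ is a Demazure set for $\bs$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{thm_K} (i), we have $F_iB_w(u)=B_{w'}(u)$, where $w'$ is the
longer of $w$ and $\sigma_iw$. The maps $w\mapsto w'$ define the regular action
of the $0$-Hecke monoid, and $F_i$ commutes with unions. This gives (i).
Statements (ii) and (iii) follow from Theorems \ref{thm_K} (ii) and
\ref{thm_LLM}, since they pass to unions.
\end{proof}

We write $B_w$ for $B_w(\vac)$. Then $\K(\bs)$ is the union of the sets $B_w$.

\section{Comparison of Demazure sets for different multi-charges}

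\begin{notation}
For $\lambda\in\Pi^l$, let $\rho(\lambda)$ be obtained by deleting the first row
and moving the other rows of $\lambda^{(1)}$ up. We give $\rho(\lambda)$ the
multi-charge $\bs^-=(s_1-1,s_2,\ldots,s_l)$, so that the remaining nodes keep
their residues. For $S\subset\Pi^l$ and $m\in\Z$, put
$$S_{\leq m}=\{\lambda\in S\mid\lambda^{(1)}_1\leq m\},\qquad
S/m=\{\rho(\lambda)\mid\lambda\in S,\ \lambda^{(1)}_1=m\}.$$
Let $r_m\in I$ be the class of $s_1+m-1$, and put
$J_m=I\setminus\{r_m,r_{m+1}\}$. The first row can grow from length $m-1$ to
length $m$ only under $\tf_{r_m}$. \fini
\end{notation}

\begin{lemma}\label{lem_sig}
Suppose that the first row of $\lambda$ has length $m\geq0$. Then
$$\sig_j(\lambda)=\sig_j(\rho(\lambda))\quad(j\in J_m),\qquad
\sig_{r_{m+1}}(\lambda)=\A\cdot\sig_{r_{m+1}}(\rho(\lambda)),$$
and corresponding letters are attached to corresponding nodes.
\end{lemma}

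\begin{proof}
The first row has an addable node of residue $r_{m+1}$, and possibly a removable
node of residue $r_m$. Outside this row, $\lambda$ and $\rho(\lambda)$ have the
same addable and removable nodes, with one possible exception. If the second row
also has length $m$, then $(2,m+1,1)$ becomes addable once the first row is
deleted. This node has residue $r_m$.
\end{proof}

\subsection{Iterated Demazure sets}

Deleting a row may lead outside the component of $\vac$, as the next example
shows. We therefore need a class of sets that is larger than the class of the
$B_w$.

\begin{example}
Let $e=3$, $\bs=(1,0)$ and
$S=F_0\{\vac\}=\{(\emptyset,\emptyset),(\emptyset,(1))\}$. Then $S/0$ consists of
the same two bipartitions, now with multi-charge $(0,0)$. The second one has
$0$-signature $\A\R$ and does not lie in $\K(0,0)$. \fini
\end{example}

\begin{definition}
We define \emph{iterated sets} by induction on the level. Both subsets of the
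one-element set $\Pi^0$ are iterated. For $l\geq1$, a subset of $\Pi^l$ is
iterated for $\bs$ if it is a finite union of sets
$$F_{i_1}\cdots F_{i_r}(\{\emptyset\}\times Y),\qquad r\geq0,$$
with $Y$ iterated for $(s_2,\ldots,s_l)$. \fini
\end{definition}

These are unions of generalized Demazure crystals in the sense of \cite{LLM}.
Every $B_w$ is iterated. By Corollary \ref{cor_D}, every iterated set is a
Demazure set.

We filter the iterated sets by the length of the first row. Let $\D_0$ be the
family of the sets $\{\emptyset\}\times Y$ with $Y$ iterated. For $m\geq1$, let
$\D_m$ be the family of finite unions of sets of the form
\begin{equation}\label{eq_Dm}
S'\quad\text{or}\quad F_uF_{r_m}S',\qquad S'\in\D_{m-1},\ u\in W_{J_m}.
\end{equation}
Each $\D_m$ is closed under finite unions. By induction on $m$, each $S\in\D_m$
is iterated and satisfies $S=S_{\leq m}$.

\begin{lemma}\label{lem_Dm}
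The family $\D_m$ is stable under $F_j$ for all $j\neq r_{m+1}$. Every iterated
set belongs to some $\D_m$.
\end{lemma}

\begin{proof}
We argue by induction on $m$. If $j\neq r_1$, the empty first component
contributes nothing to the $j$-signature. Hence
$F_j(\{\emptyset\}\times Y)=\{\emptyset\}\times F_jY$, which settles the case
$m=0$.

Let $m\geq1$ and $j\neq r_{m+1}$. By Corollary \ref{cor_D} (i), applying $F_j$ to
a set \eqref{eq_Dm} gives $F_wS'$ for some $w\in W_{I\setminus\{r_{m+1}\}}$. This
group is a symmetric group $\mathfrak S_e$. The vertex $r_m$ is an end of its
Dynkin diagram, and $W_{J_m}$ is the subgroup $\mathfrak S_{e-1}$. Consequently,
either $w\in W_{J_m}$, or
$$w=u\,\sigma_{r_m}u'\qquad\text{with }u,u'\in W_{J_m}
\text{ and the lengths adding up.}$$
Since $r_m\notin J_m$, the induction hypothesis shows that $\D_{m-1}$ is stable
under $F_{u'}$ for all $u'\in W_{J_m}$. In the first case we get
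$F_wS'\in\D_{m-1}$. In the second we get
$F_wS'=F_uF_{r_m}(F_{u'}S')\in\D_m$.

Finally, $F_{r_{m+1}}$ maps $\D_m$ into $\D_{m+1}$. So the union of the $\D_m$
contains $\D_0$ and is stable under finite unions and under every $F_j$. It
therefore contains all iterated sets.
\end{proof}

\begin{prop}\label{prop_row}
Let $S\in\D_m$.
\begin{itemize}
\item[\rm(i)] The set $S/m$ is iterated for $\bs^-$.
\item[\rm(ii)] If $m\geq1$, then $S_{\leq m-1}\in\D_{m-1}$.
\end{itemize}
\end{prop}

\begin{proof}
We prove both statements by induction on $m$. If $m=0$, then
$S=\{\emptyset\}\times Y$, and $S/0$ is the set $\{\emptyset\}\times Y$ with
multi-charge $\bs^-$. This set is iterated.

Let $m\geq1$ and put $r=r_m$. Both constructions commute with unions, so we may
assume that $S$ is one of the sets \eqref{eq_Dm}. If $S\in\D_{m-1}$, then $S/m$
is empty and $S_{\leq m-1}=S$. We may thus assume that $S=F_uX$, where
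$X=F_rS'$, $S'\in\D_{m-1}$ and $u\in W_{J_m}$.

Let $j\in J_m$. The operator $\tf_j$ preserves the condition
$\lambda^{(1)}_1\leq m-1$. By Lemma \ref{lem_sig}, it also preserves the
condition $\lambda^{(1)}_1=m$, and it commutes with $\rho$ on the
multi-partitions that satisfy it. Therefore
\begin{equation}\label{eq_u}
S/m=F_u(X/m),\qquad S_{\leq m-1}=F_u(X_{\leq m-1}).
\end{equation}

We now determine $X$. Put $Z=S'/(m-1)$. By induction $Z$ is iterated, hence it is
a Demazure set. Since $r\neq r_{m-1}$, the first row of an element of
$F_r(S'_{\leq m-2})$ has length at most $m-2$. It remains to consider
$\lambda\in S'$ with $\lambda^{(1)}_1=m-1$. Put $\nu=\rho(\lambda)\in Z$. Lemma
\ref{lem_sig} gives $\sig_r(\lambda)=\A\cdot\sig_r(\nu)$, and there are two
cases.
\begin{itemize}
\item[$*$] Suppose that $\varepsilon_r(\nu)=0$. Then the initial $\A$ survives.
For $a\geq1$, the multi-partition $\tf_r^{\,a}\lambda$ consists of a first row of
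length $m$ followed by $\tf_r^{\,a-1}\nu$.
\item[$*$] Suppose that $\varepsilon_r(\nu)>0$. Then the initial $\A$ is
cancelled. For $a\geq0$, the multi-partition $\tf_r^{\,a}\lambda$ consists of a
first row of length $m-1$ followed by $\tf_r^{\,a}\nu$. By Corollary
\ref{cor_D} (ii), we have $\tf_r^{\,a}\nu\in Z$. This means that
$\tf_r^{\,a}\lambda$ already lies in $S'$.
\end{itemize}
(In each case the two sides vanish for the same values of $a$.) Since $Z$
contains the head of every $r$-string that it meets, we obtain
\begin{equation}\label{eq_X}
X/m=F_rZ,\qquad X_{\leq m-1}=S'\cup F_r(S'_{\leq m-2}).
\end{equation}

By \eqref{eq_u} and \eqref{eq_X}, we have $S/m=F_uF_rZ$, which proves (i). If
$m=1$, the set $S'_{\leq m-2}$ is empty. If $m\geq2$, it lies in $\D_{m-2}$ by
induction, and so does its image under $F_r$, by Lemma \ref{lem_Dm} and because
$r\neq r_{m-1}$. In both cases $X_{\leq m-1}\in\D_{m-1}$. Since $r_m\notin J_m$,
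Lemma \ref{lem_Dm} and \eqref{eq_u} now give (ii).
\end{proof}

\subsection{A first theorem: removing rows}

\begin{definition}
Let $x=(a,c)$ be a row. The \emph{tail} of $\mu\in\Pi^l$ below $x$ is the
multi-partition
$$\mu^{x}=\big((\mu^{(c)}_{a+1},\mu^{(c)}_{a+2},\ldots),
\mu^{(c+1)},\ldots,\mu^{(l)}\big),$$
with multi-charge $\bs^x=(s_c-a,s_{c+1},\ldots,s_l)$. For $S\subset\Pi^l$ and
$\lambda\in\Pi^l$, let $S[\lambda,x]$ be the set of the tails $\mu^x$ of those
$\mu\in S$ that agree with $\lambda$ in the row $x$ and in all rows above it.
\fini
\end{definition}

\begin{thm}\label{thm_rows}
If $S$ is iterated for $\bs$, then $S[\lambda,x]$ is iterated for $\bs^x$, for
every $\lambda$ and every $x$. In particular, $S[\lambda,x]$ is a Demazure set.
\end{thm}

\begin{proof}
Let $S$ be iterated and let $m\geq0$. By Lemma \ref{lem_Dm}, we have $S\in\D_M$
for some $M\geq m$. Repeated use of Proposition \ref{prop_row} (ii) gives
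$S_{\leq m}\in\D_m$. This has two consequences.
\begin{itemize}
\item[(a)] The set $S/m=(S_{\leq m})/m$ is iterated for $\bs^-$, by Proposition
\ref{prop_row} (i).
\item[(b)] We have $S_{\leq0}=\{\emptyset\}\times Y$ with $Y$ iterated for
$(s_2,\ldots,s_l)$.
\end{itemize}
Write $x=(a,c)$. If $c>1$, apply (a) successively with $m$ equal to the nonzero
parts of $\lambda^{(1)}$, and then apply (b). This prescribes the first component
and discards it. Do the same with the components $2,\ldots,c-1$. Finally, apply
(a) with $m=\lambda^{(c)}_1,\ldots,\lambda^{(c)}_a$. The set obtained is
$S[\lambda,x]$.
\end{proof}

\begin{example}
Let $e=3$, $l=1$, $s_1=0$ and $S=F_0F_2F_1F_0\{\emptyset\}$. Then
$$S=\{\emptyset,\ (1),\ (1,1),\ (2),\ (3),\ (3,1),\ (4),\ (4,1),\ (4,2)\}.$$
For the charge $-1$ we find $S/4=\{\emptyset,(1),(2)\}=F_0F_2\{\emptyset\}$ and
$S/3=\{\emptyset,(1)\}=F_2\{\emptyset\}$. \fini
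\end{example}

\section{Comparison of crystal operators and truncated Scopes maps}

\subsection{The map $\tau_i$}

\begin{definition}
Let $\lambda\in\Pi^l$, and let $\R^k$ be the longest initial segment of
$\sig_i(\lambda)$ that contains no $\A$. Define $\tau_i(\lambda)$ by removing the
corresponding $k$ nodes from $\lambda$. \fini
\end{definition}

If $\lambda$ has no addable $i$-node, then $\tau_i(\lambda)$ is the image of
$\lambda$ under the Scopes bijection of \cite[Section 3.1]{Y}. In general
$\tau_i(\lambda)$ need not lie on the $i$-string through $\lambda$.

\begin{example}\label{ex_tau}
With the notation of Example \ref{ex_sig}, we have
$\tau_1(\lambda)=((4,2,1),(2,1),(1))$. Its $1$-signature is $\A\A\R\R\A\A$, so it
is the head of a $1$-string. This is not the string through $\lambda$, whose head
is $\te_1^2\lambda$. Note that adding two $1$-nodes to $\te_1^2\lambda$ can give
$((5,3,1),(1,1),(1))$, which strictly dominates $\lambda$. This is why the crystal
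operators do not directly produce the residue sequences that we want. \fini
\end{example}

\subsection{A second theorem: Demazure crystals without cancellation}

\begin{thm}\label{thm_tau}
Let $S$ be an iterated set and let $i\in I$. Then
$$F_iS=\{\lambda\in\Pi^l\mid\tau_i(\lambda)\in S\}.$$
Consequently, for every reduced expression $w=\sigma_{i_1}\cdots\sigma_{i_r}$, we
have
$$B_w=\{\lambda\in\Pi^l\mid\tau_{i_r}\cdots\tau_{i_1}(\lambda)=\vac\}.$$
\end{thm}

\begin{proof}
Let $\lambda\in\Pi^l$, and let $\lambda^\circ$ be the head of its $i$-string.
Since $S$ is stable under $\te_i$, we have $\lambda\in F_iS$ if and only if
$\lambda^\circ\in S$. We must therefore show that
\begin{equation}\label{eq_goal}
\lambda^\circ\in S\iff\tau_i(\lambda)\in S.
\end{equation}
If $\lambda$ has no addable $i$-node, then $\lambda^\circ=\tau_i(\lambda)$.

Otherwise, let $x$ be the row of the highest addable $i$-node of $\lambda$, and
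let $\nu=\lambda^x$. As in Lemma \ref{lem_sig}, the only node that can become
addable on passing to the tail has residue $i-1$. Hence
$$\sig_i(\lambda)=\R^k\cdot\A\cdot\sig_i(\nu)$$
for some $k\geq0$. The first $k$ letters survive. If $\varepsilon_i(\nu)>0$, the
displayed $\A$ cancels the first of the $\varepsilon_i(\nu)$ letters $\R$ that
survive in $\sig_i(\nu)$.

It follows that $\lambda^\circ$ and $\tau_i(\lambda)$ agree in the row $x$ and in
all rows above it. The tail of $\tau_i(\lambda)$ is $\nu$, and the tail of
$\lambda^\circ$ is
$$\nu'=\begin{cases}
\nu&\text{if }\varepsilon_i(\nu)\leq1,\\
\te_i^{\,\varepsilon_i(\nu)-1}\nu&\text{if }\varepsilon_i(\nu)\geq2.
\end{cases}$$
Put $Z=S[\lambda^\circ,x]$. Then \eqref{eq_goal} says that $\nu'\in Z$ if and only
if $\nu\in Z$. This is clear if $\varepsilon_i(\nu)\leq1$. If
$\varepsilon_i(\nu)\geq2$, then $\nu$ and $\nu'$ lie on the same $i$-string, and
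neither is its head. By Theorem \ref{thm_rows}, $Z$ is a Demazure set. By
Corollary \ref{cor_D} (ii), it contains both of them or neither.

The formula for $B_w$ follows by induction on $r$.
\end{proof}

\begin{cor}\label{cor_K}
For every $i\in I$, we have $\lambda\in\K(\bs)$ if and only if
$\tau_i(\lambda)\in\K(\bs)$. Moreover, $\lambda\in\K(\bs)$ if and only if some
composite of truncated Scopes maps sends $\lambda$ to $\vac$.
\end{cor}

\begin{proof}
The set $\K(\bs)$ is the union of the $B_w$, and also the union of the $F_iB_w$.
So the first statement follows from the first formula of Theorem \ref{thm_tau}.
The second follows from the first statement and the formula for $B_w$.
\end{proof}

Thus one may apply the maps $\tau_i$ in any order, for as long as one of them
removes a node. The process ends at $\vac$ exactly when $\lambda\in\K(\bs)$.

\begin{example}\label{ex_chain}
Continuing Example \ref{ex_tau}, we find
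\begin{align*}
((5,2,1),(2,1),(1))
&\xrightarrow{\ \tau_1\ }((4,2,1),(2,1),(1))
\xrightarrow{\ \tau_0\ }((3,1,1),(2,1),(1))\\
&\xrightarrow{\ \tau_2\ }((2,1,1),(2,1),(1))
\xrightarrow{\ \tau_1\ }((1,1),(1,1),(1))\\
&\xrightarrow{\ \tau_0\ }((1,1),(1,1),\emptyset)
\xrightarrow{\ \tau_2\ }((1),(1),\emptyset)
\xrightarrow{\ \tau_0\ }\vac .
\end{align*}
Hence $((5,2,1),(2,1),(1))\in\K(0,0,0)$. \fini
\end{example}

\section{Kleshchev multi-partitions are restricted}\label{sec_DJM}

\subsection{Notation}\label{sec_not}

\begin{itemize}
\item[$*$] Let $\Bbbk$ be a field, and let $\xi,Q_1,\ldots,Q_l\in\Bbbk^\times$
with $\xi\neq1$. Let $H_n$ be the Ariki--Koike algebra with these parameters, and
let $S^\lambda$ and $D^\lambda$ be the modules of \cite{DJMa}. Every composition
factor of $S^\lambda$ is of the form $D^\mu$ with $\mu\trianglelefteq\lambda$.

\item[$*$] The \emph{$H$-residue} of $(a,b,c)$ is $Q_c\,\xi^{b-a}$. The
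\emph{residue sequence} of a standard tableau lists the $H$-residues of the nodes
containing $1,\ldots,n$. The joint eigenvalues of the Jucys--Murphy elements on
$S^\lambda$ are the residue sequences of the standard $\lambda$-tableaux
\cite{JM}.

\item[$*$] Read the addable and removable nodes of $\lambda$ of a given
$H$-residue from the bottom up, and cancel factors $\A\R$. The node of the last
surviving $\R$ is called \emph{good}. We say that $\lambda$ is \emph{Kleshchev} if
it can be emptied by removing good nodes one at a time.

\item[$*$] We say that $\lambda$ is \emph{restricted} if there is a standard
$\lambda$-tableau whose residue sequence is not that of any standard
$\mu$-tableau with $\mu\vartriangleleft\lambda$.

\item[$*$] Let $\lambda^\dagger$ be the image of $\lambda$ under
$(a,b,c)\mapsto(b,a,l+1-c)$. This map preserves standard tableaux and reverses
the dominance order. We give the node $(b,a,l+1-c)$ the \emph{colour}
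$Q_c\,\xi^{b-a}$. Since $\xi\neq1$, colours satisfy \eqref{eq_N}. Signatures and
the maps $\tau_i$ make sense for any colouring that satisfies \eqref{eq_N}.
\end{itemize}

\subsection{A third theorem: the conjecture}

\begin{thm}\label{thm_DJM}
For an $l$-multi-partition $\lambda$ of $n$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $D^\lambda\neq0$;
\item[\rm(ii)] $\lambda$ is Kleshchev;
\item[\rm(iii)] $\lambda$ is restricted.
\end{itemize}
\end{thm}

\begin{remark}
The equivalence of (i) and (ii) is Ariki's theorem \cite{A1}, and the implication
(iii) $\Rightarrow$ (i) goes back to \cite{DJMu,GL}. What we add is
(ii) $\Rightarrow$ (iii). The proof constructs the required tableau. \fini
\end{remark}

\begin{example}
Let $\xi$ have order $3$ and let $Q_1=Q_2=Q_3=1$. For
$\lambda=((1),(2,1),(3,2,1,1,1))$, the multi-partition $\lambda^\dagger$ is that of
Example \ref{ex_chain}. Read the chain of that example backwards and change the
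signs of the residues. We obtain the sequence of exponents of $\xi$
$$(0,0,1,1,0,2,2,2,1,0,0,2).$$
By the proof below, it occurs for $\lambda$ and for no
$\mu\vartriangleleft\lambda$. \fini
\end{example}

Two propositions enter the proof. The first is a translation of Corollary
\ref{cor_K}.

\begin{prop}\label{prop_chain}
If $\lambda$ is Kleshchev, then some composite of truncated Scopes maps, taken with
respect to colours, sends $\lambda^\dagger$ to $\vac$.
\end{prop}

\begin{proof}
Group the components of $\lambda$ according to the classes of the $Q_c$ modulo
powers of $\xi$. The signature for a given colour involves only one group. So each
group forms a Kleshchev multi-partition, and the groups can be emptied one after
the other. We may therefore assume that $Q_c=Q\,\xi^{t_c}$ with $t_c\in\Z$.

If $\xi$ has finite order, let $e$ be that order. Otherwise, choose
$e>2n+\max_{c,c'}|t_c-t_{c'}|$. Put $s_c=-t_{l+1-c}$. Consider the nodes that
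belong to, or can be added to, a multi-partition of size at most $n$. Two such
nodes have the same colour if and only if they have the same residue for $\bs$.
The map $\dagger$ turns the reading from the bottom up into the reading from the
top down. So it turns the removal of a good node into an operator $\te_i$. Hence
$\lambda^\dagger\in\K(\bs)$, and Corollary \ref{cor_K} applies.
\end{proof}

\begin{prop}\label{prop_triangular}
Fix a colouring that satisfies \eqref{eq_N}, and a colour $i$. Let $\mu\in\Pi^l$,
$\mu^-=\tau_i(\mu)$ and $k=|\mu|-|\mu^-|$. Let $\nu^-\leq\mu^-$, and let $\nu$ be
obtained from $\nu^-$ by adding $k$ addable $i$-nodes. Then $\nu\leq\mu$, and
equality is possible only if $\nu^-=\mu^-$.
\end{prop}

The proof of Proposition \ref{prop_triangular} is postponed to Section
\ref{sec_proof}.

\begin{proof}[Proof of Theorem \ref{thm_DJM}]
Assume (iii). The distinguished residue sequence occurs in $S^\lambda$, hence in a
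composition factor $D^\mu$ with $\mu\trianglelefteq\lambda$, hence in $S^\mu$.
This forces $\mu=\lambda$, so (i) holds. By \cite{A1}, (i) implies (ii).

Assume (ii). Proposition \ref{prop_chain} gives a chain
$$\mu_0=\lambda^\dagger,\qquad\mu_t=\tau_{i_t}(\mu_{t-1})\quad(1\leq t\leq r),
\qquad\mu_r=\vac.$$
Put $k_t=|\mu_{t-1}|-|\mu_t|$. Number the nodes of $\mu_{r-1}\setminus\mu_r$ first,
then those of $\mu_{r-2}\setminus\mu_{r-1}$, and so on. This gives a standard
$\lambda^\dagger$-tableau. Its sequence of colours consists of $k_r$ copies of
$i_r$, followed by $k_{r-1}$ copies of $i_{r-1}$, and so on.

Consider any standard tableau with this sequence of colours. Let $\nu_t$ be the
shape occupied by its first $|\mu_t|$ entries. Then $\nu_{t-1}\setminus\nu_t$
consists of $k_t$ nodes of colour $i_t$, and by \eqref{eq_N} they are all addable
nodes of $\nu_t$. We have $\nu_r=\mu_r$. By Proposition \ref{prop_triangular} and
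descending induction, $\nu_t\leq\mu_t$ for all $t$. In particular, the shape
$\nu_0$ does not strictly dominate $\lambda^\dagger$. Applying $\dagger$ gives
(iii).
\end{proof}

\subsection{Monomial bases of Demazure modules}

We return to the setting of Section \ref{sec_fock}. Fix a reduced expression
$w=\sigma_{i_1}\cdots\sigma_{i_r}$. For $\lambda\in B_w$, let $k_t$ be the number
of nodes removed by $\tau_{i_t}$ in the equality
$\tau_{i_r}\cdots\tau_{i_1}(\lambda)=\vac$ of Theorem \ref{thm_tau}. Put
$$M(\lambda)=f_{i_1}^{(k_1)}\cdots f_{i_r}^{(k_r)}|\vac\rangle.$$

\begin{cor}\label{cor_basis}
The vectors $M(\lambda)$, for $\lambda\in B_w$, form a basis of the Demazure
module $V_w$. They satisfy
$$M(\lambda)\in|\lambda\rangle+\sum_{\mu<\lambda}\N[q,q^{-1}]\,|\mu\rangle,
\qquad
G(\lambda)=M(\lambda)+\sum_{\mu\in B_w,\ \mu<\lambda}a_\mu M(\mu),$$
with bar-invariant coefficients $a_\mu\in\Z[q,q^{-1}]$.
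\end{cor}

\begin{proof}
Let $\gamma$ be a node removed from $\mu$ by $\tau_i$. Then $\mu$ has no addable
$i$-node above $\gamma$, and $\tau_i(\mu)$ has no removable $i$-node above
$\gamma$. Hence $N(\tau_i(\mu),\mu)=0$. The first formula now follows from
\eqref{eq_f} and Proposition \ref{prop_triangular}. The $M(\lambda)$ are thus
linearly independent, and they form a basis of $V_w$ by Theorem
\ref{thm_K} (iii).

Write $G(\lambda)=\sum_\mu a_\mu M(\mu)$. The $a_\mu$ are Laurent polynomials by
unitriangularity. They are bar-invariant because $G(\lambda)$ and the $M(\mu)$ are.
Let $\mu$ be maximal with $a_\mu\neq0$. Then $a_\mu$ is the coefficient of
$|\mu\rangle$ in $G(\lambda)$, so $a_\mu\in\delta_{\lambda\mu}+q\Z[q]$. This forces
$\mu=\lambda$ and $a_\lambda=1$.
\end{proof}

\begin{remark}
The $a_\mu$ are determined, in decreasing order of $\mu$, by the condition that
the coefficient of $|\mu\rangle$ in $G(\lambda)$ lie in $q\Z[q]$. So the algorithm
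of \cite{LLT} extends to dominant multi-charges of any level, starting from
monomials alone. Earlier algorithms in higher level use straightening of wedges
\cite{U}, multi-charges in a fundamental alcove \cite{Ja}, or canonical bases of
lower level \cite{F}. We make no claim about multi-charges that are not dominant.
\fini
\end{remark}

\subsection{Proof of Proposition \ref{prop_triangular}}\label{sec_proof}

We may assume that $k\geq1$. Let $\gamma_1,\ldots,\gamma_k$ be the nodes of
$\mu\setminus\mu^-$, from the top down. They give the first $k$ letters of
$\sig_i(\mu)$ and of $\sig_i(\mu^-)$. Among the multi-partitions obtained from a
given one by adding $k$ addable $i$-nodes, the largest is obtained by adding the
$k$ highest. This proves the proposition when $\nu^-=\mu^-$.

Suppose now that $\nu^-<\mu^-$. We show that $\nu<\mu$. Let $x=(a,c)$ be the
highest row in which $\nu^-$ and $\mu^-$ differ, so that $\nu^-_x<\mu^-_x$. In the
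rows above $x$, the multi-partitions $\nu^-$ and $\mu^-$ have the same addable
$i$-nodes. We distinguish two cases.

Assume first that $\gamma_k$ is above $x$. Then $\gamma_1,\ldots,\gamma_k$ are the
$k$ highest addable $i$-nodes of $\nu^-$. Hence
$$\nu\leq\nu^-\cup\{\gamma_1,\ldots,\gamma_k\}
<\mu^-\cup\{\gamma_1,\ldots,\gamma_k\}=\mu.$$

Assume next that $\gamma_k$ is in or below $x$. Then every addable $i$-node of
$\nu^-$ above $x$ is one of the $\gamma_j$. So $\nu_y\leq\mu_y$ for all rows $y$
above $x$. Moreover,
$$\nu_x\leq\nu^-_x+1\leq\mu^-_x\leq\mu_x.$$
If one of these inequalities is strict, then $\nu<\mu$. Suppose that they are all
equalities, and put $b=\mu_x$.

The node $(a,b,c)$ lies in $\nu\setminus\nu^-$, so it has colour $i$. Since
$\mu^-_x=\mu_x$, no $\gamma_j$ lies in the row $x$, and $\gamma_k$ is strictly
below $x$. As $\gamma_1,\ldots,\gamma_k$ give the first $k$ letters of
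$\sig_i(\mu)$, the node $(a,b,c)$ is not removable in $\mu$. Thus $\mu$ contains
$(a+1,b,c)$. This node does not lie in $\nu^-$, because $\nu^-_x=b-1$. Its colour
is not $i$, by \eqref{eq_N}, so it does not lie in $\nu$ either. Therefore $\nu$
and $\mu$ agree down to the row $x$, and the next row is shorter in $\nu$ than in
$\mu$. Hence $\nu<\mu$. \qed

\end{document}
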